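\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title{On chaos of classical strings in $p$-brane\\ and black hole backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that classical string motion is chaotic in every stationary asymptotically flat background that has enough rotational symmetry and whose far field attracts light. This covers the extremal and black D$p$-branes with $p\le 6$, the NS5-F1 and D5-D1 backgrounds with arbitrary positive charges, and the Kerr-Newman and Myers-Perry black holes. At large energy the return map of a pulsating string converges to a map of H\'enon-Devaney type, determined by the leading fall-off of the metric alone. It follows that the string has a Smale horseshoe and no additional real-meromorphic integral of motion. A different ansatz gives the same conclusion for the D7-brane, a case left open by Stepanchuk and Tseytlin.
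\end{abstract}

\section{Introduction}

The string sigma model can be solved in only a few curved spaces. The best known is $AdS_5\times S^5$, where the solution rests on classical integrability \cite{BPR,rev}. This space is the throat of the asymptotically flat D3-brane geometry, and it is natural to ask how strings move in the full geometry and in its relatives.

The standard test is to look for a consistent truncation of the string equations to a non-integrable mechanical system. Stepanchuk and Tseytlin \cite{ST} applied it to a pulsating circular string, using the Morales-Ramis theorem \cite{MR} and the Kovacic algorithm as in \cite{BPZ}. They found non-integrability, at generic parameter values, for D$p$-branes with $p\le6$, for two brane intersections, for NS5-F1 and for a pp-wave. They left the 7-brane open, since the truncations they considered there are integrable. They also asked why a non-zero D3-brane charge destroys integrability.

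Chervonyi and Lunin \cite{CL} extended this analysis to distributions of D-branes with separable geodesics. The same method has been used for many holographic backgrounds, see e.g.\ \cite{GS,GZ,NRT}. It excludes integrals that are meromorphic near a \emph{complexified} solution. In general it does not exclude real-analytic integrals, and it does not show that any real string moves chaotically.

The evidence for real chaos is mostly numerical. Circular strings have been studied in this way near Schwarzschild and Kerr black holes \cite{La,FL,KS}, AdS black holes \cite{PZT} and black $p$-branes \cite{DPS}. In particular, Frolov and Larsen \cite{FL} observed that chaos in the Schwarzschild metric sets in above a critical energy. On the analytic side, Asano, Kyono and Yoshida \cite{AKY} obtained a horseshoe by Melnikov's method in a brane-wave deformation of $AdS_5\times S^5$. We know of no such proof for the brane backgrounds of \cite{ST} or for asymptotically flat black holes.

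Here we shall prove the following.
\begin{itemize}
\item[(i)] In any background satisfying the symmetry, fall-off and attraction conditions of section \ref{sec:flat}, the pulsating string has a horseshoe at \emph{every} sufficiently large energy (Theorem \ref{th1}). No field equations, supersymmetry, horizon or explicit form of the metric are needed. All the backgrounds found to be non-integrable by the pulsating ansatz in \cite{ST} are thereby shown to be chaotic.
\item[(ii)] The conditions of large energy and attraction cannot be dropped (section \ref{sec:low}).
\item[(iii)] String motion in the D7-brane background is chaotic, and hence non-integrable (Theorem \ref{th2}).
\end{itemize}

The mechanism behind (i) is simple. A large loop moves almost freely except when it collapses. At that moment it passes the source at nearly the speed of light and is deflected like a light ray. The deflection decreases with distance, so repeated deflections drive nearby orbits apart.

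In section \ref{sec:chaos} we recall the tools we need and analyse the map that describes these deflections. Sections \ref{sec:flat} and \ref{sec:7} treat asymptotically flat backgrounds and the 7-brane. Appendix \ref{app:int} explains why a horseshoe excludes integrals of motion, and Appendix \ref{app:log} contains the estimates used for the 7-brane.

\section{On chaos in classical Hamiltonian systems}\label{sec:chaos}

Our systems have two degrees of freedom and a Hamiltonian constraint $K=0$. We shall use coordinates in which the symplectic form is a constant multiple of $R\,\dif R\wedge\dif\vt+\eps^2\,\dif P\wedge\dif Z$. Where $\partial_RK\neq0$ one can solve the constraint for $R$ and use $\vt$ as time. The orbits then obey Hamilton's equations for \cite[\S45]{Ar}
\begin{equation}\label{iso}
\cH(Z,P,\vt)=\frac{1-R^2}{2\eps^2}\,.
\end{equation}
Evolution over one period in $\vt$ defines the return map.

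By a \emph{horseshoe} we mean a compact hyperbolic invariant set of a smooth surface map, or of an iterate of it, on which the dynamics is conjugate to an irreducible shift of finite type with positive entropy. We shall use three standard facts.
\begin{itemize}
\item[(H1)] Let $\Lambda$ be a compact hyperbolic set of $F$. Every map sufficiently $C^1$-close to $F$ near $\Lambda$ has a hyperbolic set on which it is conjugate to $F|_\Lambda$, by a homeomorphism close to the identity \cite[Theorem 18.2.1]{KH}.
\item[(H2)] If a $C^2$ diffeomorphism of a compact surface has positive topological entropy on a compact invariant set, then every neighbourhood of that set contains a horseshoe together with its orbit. This is Katok's theorem \cite{Ka}, in the form \cite[Theorem S.5.9]{KH}, combined with the variational principle and Ruelle's inequality.
\item[(H3)] Suppose that a real-analytic system has a horseshoe. Then every real-meromorphic integral, defined on a connected open part of $K=0$ containing the horseshoe orbits, is constant. The argument goes back to Moser \cite{Mo} and is recalled in Appendix \ref{app:int}.
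\end{itemize}
A proof of chaos thus has three steps:
\begin{itemize}
\item Reduce the string equations to two degrees of freedom.
\item Find a scaling limit in which the return map converges in $C^1$.
\item Show that the limiting map has a horseshoe.
\end{itemize}

Let us carry out the last step for the map that will appear in section \ref{sec:flat}. Fix $n>0$, and let $\gamma(\zeta)$, $\zeta\neq0$, be positively homogeneous of degree $-n$ with $\zeta\gamma(\zeta)>0$. Define $F_0:(Z,P)\mapsto(Z',P')$ by a free flight, a kick and another free flight:
\begin{equation}\label{F0}
\zeta=Z+\tfrac{\pi}{2}P,\qquad P'=P-\gamma(\zeta),\qquad Z'=\zeta+\tfrac{\pi}{2}P'.
\end{equation}
Its orbits correspond to the solutions of
\begin{equation}\label{rec}
\zeta_{i+1}-2\zeta_i+\zeta_{i-1}=-\pi\gamma(\zeta_i).
\end{equation}
For $\gamma\propto1/\zeta$ this is a map found by H\'enon in the restricted three-body problem, whose symbolic dynamics is due to Devaney \cite{De}. We need compact hyperbolic sets for arbitrary $n$, and obtain them by a variational argument of the kind familiar for twist maps (cf.\ \cite{AA}).

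For $N\ge2$ let $\Sigma_N$ be the set of sequences in $\{+,-\}^{\mathbb Z}$ with at most $N$ consecutive equal signs. It is a mixing shift of finite type. Its entropy is $\ln\lambda_N$, where $\sum_{i=1}^N\lambda_N^{-i}=1$. Thus $\lambda_2=(1+\sqrt5)/2$ and $\lambda_N\to2$.

\begin{lemma}\label{lem1}
For each $N\geq2$, the map $F_0$ has a compact hyperbolic set $\Lambda_N\subset\{\zeta\ne0\}$ which the sequence $(\operatorname{sgn}\zeta_i)$ conjugates to $\Sigma_N$.
\end{lemma}

\noindent\emph{Proof.} Take a periodic sequence $(s_i)\in\Sigma_N$. Among sequences with the same period and with $s_i\zeta_i\geq0$, minimise the sum over a period
\[
\sum_i\big[\tfrac12(\zeta_{i+1}-\zeta_i)^2+U(\zeta_i)\big],\qquad U'=-\pi\gamma .
\]
Both signs occur, so the quadratic part is at least a positive multiple of $\max\zeta_i^2$. Also $U\ge-C(1+|\zeta|)$, so a minimum exists. The slope of $U$ with respect to $|\zeta|$ tends to $-\infty$ at $0$. Hence no $\zeta_i$ vanishes at the minimum, which therefore solves \eqref{rec}.

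We next bound this solution independently of its period. Let $0<c_1\le\pi|\zeta|^n|\gamma(\zeta)|\le c_2$, and put $b=\max|\zeta_i|$ and $\kappa=c_2(b/2)^{-n}$. We may assume $\zeta_0=b$, the negative case being the same. Let $k$ be the first positive index with $\zeta_k<b/2$, so that $k\le N$. Since $\zeta_0-\zeta_{-1}\ge0$, equation \eqref{rec} gives $\zeta_{i+1}-\zeta_i\ge-(i+1)\kappa$ for $0\le i<k$. Summing, $b/2\le N^2\kappa$. Equation \eqref{rec} also gives $c_1|\zeta_i|^{-n}\le4b$. Therefore
\begin{equation}\label{bd}
\Big(\frac{c_1}{4b_N}\Big)^{1/n}\le|\zeta_i|\le b_N,\qquad b_N=2(c_2N^2)^{1/(n+1)}.
\end{equation}
Periodic sequences are dense in $\Sigma_N$. By compactness every sequence in $\Sigma_N$ is then realised by a solution obeying \eqref{bd}. Let $\Lambda_N$ be the compact invariant set formed by all such solutions.

In the range \eqref{bd} one has $q(\zeta)\equiv-\pi\gamma'(\zeta)=n\pi\gamma(\zeta)/\zeta\ge q_0>0$. The difference $\Delta_i$ of two solutions with the same signs therefore satisfies $\Delta_{i+1}+\Delta_{i-1}=(2+q_i)\Delta_i$ with $q_i\ge q_0$. Taking the supremum of absolute values gives $\Delta_i=0$. The coding is thus a continuous bijection of compact sets, and so a conjugacy.

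Finally, in the coordinates $(\zeta,\pi P)$,
\begin{equation}\label{DF}
DF_0=\begin{pmatrix}1+q&1\\ q&1\end{pmatrix},\qquad
(DF_0)^{-1}=\begin{pmatrix}1&-1\\-q&1+q\end{pmatrix}.
\end{equation}
The first matrix maps the cone of vectors with components of equal sign strictly into itself. The second does the same for opposite signs. On its cone each expands the $\ell^1$ norm by at least $\min(1+q_0,2)$. This is the cone criterion for hyperbolicity. \hfill$\square$

\section{String motion in asymptotically flat backgrounds}\label{sec:flat}

Consider a smooth background $(G,\dif B)$ with worldvolume coordinates $x^a=(t,x^1,\dots,x^p)$, $p\ge0$, and transverse coordinates $y\in\mathbb R^d$, $d\ge3$. It need only be defined for large $r=|y|$. We write $O_2(r^{-n})$ for a function whose derivatives of order $i\le2$ are $O(r^{-n-i})$, and similarly $o_2(r^{-n})$. We make three assumptions.
\begin{itemize}
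\item[(a)] \emph{Symmetry.} The background is invariant under translations of $x^a$ and under the rotations generated by $\xi=y^1\partial_{y^2}-y^2\partial_{y^1}$. It is also invariant under a possibly trivial group $\Gamma$ of orthogonal transformations of $(y^3,\dots,y^d)$. The fixed set of $\Gamma$ is either the $y^3$ axis or the $(y^3,y^4)$ plane. In the second case rotations of that plane are symmetries too.
\item[(b)] \emph{Fall-off.} For some $n>0$,
\begin{equation}\label{fall}
G_{MN}=\eta_{MN}+h_{MN}(y)+o_2(r^{-n}),
\end{equation}
where $h_{MN}$ is smooth for $y\ne0$ and homogeneous of degree $-n$. Moreover $\iota_\xi\dif B=\dif A$ for an invariant one-form with $A_M=O_2(r^{1-n})$.
\item[(c)] \emph{Attraction.} On the plane where only $y^1\equiv\rho$ and $y^3\equiv z$ are non-zero, set
\begin{equation}\label{gam}
\mathsf h=h_{tt}+2h_{t\rho}+h_{\rho\rho},\qquad
\gamma(z)=-\frac12\int_{-\infty}^{\infty}\partial_z\mathsf h(\rho,z)\,\dif\rho .
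\end{equation}
We require $z\gamma(z)>0$ for $z\ne0$.
\end{itemize}
Condition (a) holds whenever the translations and the Cartan subgroup of $SO(d)$ are symmetries. It also holds for parallel D-branes placed along a line. The function $\gamma$ is homogeneous of degree $-n$, and is the leading deflection angle of a light ray with impact parameter $z$.

We study circular strings obtained by rotating a curve $X^M(\tau)$ along $\xi$ through the angle $\nu\sigma$, where $\nu>0$ is the winding number. For spherically symmetric metrics this is the ansatz of \cite{FL,ST}. We take $p_t=-E$ and set the momenta conjugate to $x^1,\dots,x^p$ and all angular momenta to zero. The length
\[
L=E/\nu
\]
is the maximal radius of such a string in flat space. As in flat space, the string repeatedly collapses to a point and re-expands, and the conformal-gauge solution is smooth throughout.

\begin{theorem}\label{th1}
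Assume (a), (b) and (c). For every $N\ge2$ there is $L_N$ such that, for all $L\ge L_N$, the return map of the circular string has a horseshoe conjugate to $\Sigma_N$. The symbols are the signs of $z$ at successive collapses. For a real-analytic background the reduced system therefore has no non-constant real-meromorphic integral, in the sense of (H3).
\end{theorem}

In particular, horseshoes with entropy per collapse arbitrarily close to $\ln2$ exist at large $L$. The proof occupies the next two subsections.

\subsection{Reduction to two degrees of freedom}\label{sec:red}

Since $\xi$ is a symmetry, the conformal-gauge equations hold for all $\sigma$ if they hold at $\sigma=0$. Using $\nabla_\xi\xi=-\frac12\nabla|\xi|^2$, they become the equations of a particle with potential $\frac12\nu^2|\xi|^2$ in the magnetic field $\nu\,\iota_\xi\dif B$. (The sign of this field depends on conventions and will play no role.) The Hamiltonian is $K/2$, where
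\begin{equation}\label{K}
K=G^{MN}(p_M-\nu A_M)(p_N-\nu A_N)+\nu^2|\xi|^2 .
\end{equation}
One Virasoro constraint is $K=0$. Invariance of $A$ gives $\dif(\iota_\xi A)=0$, and $\iota_\xi A$ vanishes where $\xi$ does, so $\iota_\xi A=0$. The other constraint is therefore $y^1p_2-y^2p_1=0$, where $p_i$ is conjugate to $y^i$.

The fixed set of $\Gamma$ in phase space is invariant, and we restrict to it. We remove the rotation $\xi$ by passing to the slice $y^2=p_2=0$, with $\rho=y^1$ allowed to have either sign. On the slice, conservation of angular momentum gives $\rho\,\dot p_2=p_\rho\,\dot y^2$. Where $(\rho,p_\rho)\ne0$, the part of the flow transverse to the slice is thus a multiple of the rotation generator. Every orbit of the restricted Hamiltonian then becomes an orbit of \eqref{K} after a time-dependent rotation.

In the second case of (a) we treat the $(y^3,y^4)$ plane in the same way. The set $z=p_z=0$ is then invariant, so our orbits will not meet it.

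Measuring momenta in units of $E$, so that $p_t=-1$, we are left with
\begin{align}
K/E^2&=p_\rho^2+p_z^2+\frac{\rho^2}{L^2}-1+W=0,\label{Kr}\\
W&=(G^{MN}-\eta^{MN})p_Mp_N-\frac2LG^{MN}p_MA_N+\frac{G^{MN}A_MA_N}{L^2}+\frac{\rho^2}{L^2}\,(G_{y^2y^2}-1).\label{W}
\end{align}
This system is invariant under $(\rho,p_\rho)\to-(\rho,p_\rho)$. That transformation is a shift of $\sigma$, and we identify points related by it.

\subsection{The return map at large energy}

In a fixed unit of length put $\ell=L^{1/(n+1)}$ and $\eps=\ell/L=\ell^{-n}$, and introduce
\begin{equation}
\rho=LR\sin\vt,\qquad p_\rho=R\cos\vt,\qquad z=\ell Z,\qquad p_z=\eps P .
\end{equation}
The symplectic form is $L(R\,\dif R\wedge\dif\vt+\eps^2\dif P\wedge\dif Z)$, so \eqref{iso} applies. The return map $F_L$ is the evolution from $\vt=-\pi/2$ to $\vt=\pi/2$. The collapse occurs at $\vt=0$.

\begin{lemma}\label{lem2}
As $L\to\infty$, the map $F_L$ converges in $C^1$ on compact subsets of $\{\zeta\ne0\}$ to the map \eqref{F0}, with $\gamma$ given by \eqref{gam}.
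\end{lemma}

\noindent\emph{Proof.} Define $w(u,Z,p_\rho,p_z)=\eps^{-1}W(\ell u,\ell Z,p_\rho,p_z)$. For $r\le3L$ and bounded momenta, the first term of \eqref{W} is $O_2(r^{-n})$. The others obey the same bounds with an extra factor $r/L$. In this range, uniformly in $L$,
\begin{equation}\label{wb}
|\partial^\alpha_{u,Z}\,\partial^\beta_p\,w|\le C\,(u^2+Z^2)^{-(n+|\alpha|)/2},\qquad|\alpha|+|\beta|\le2 .
\end{equation}
Moreover $w\to-h^{MN}(u,Z)p_Mp_N$ in $C^2$ on compact sets with $(u,Z)\ne0$. At $(p_\rho,p_z)=(1,0)$ this limit is $-\mathsf h(u,Z)$.

Fix a compact set of initial data on which $|\zeta|\ge2\delta>0$. All estimates below are uniform on it. Put
\[
u=\eps^{-1}\sin\vt,\qquad D=\sqrt{u^2+Z^2},\qquad\omega(R,Z,p_z)=w(Ru,Z,R\cos\vt,p_z),
\]
and work in the region
\begin{equation}\label{reg}
D\ge\delta,\qquad|Z|\le\eps^{-1},\qquad|P|\le\eps^{-1/2},\qquad\tfrac12\le R\le2 .
\end{equation}
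There $\ell\delta/2\le r\le3L$, so \eqref{wb} applies. Since $|u|\le D$, derivatives with respect to $R$ do not worsen the decay:
\begin{equation}
\partial_R^i\,\partial_Z^j\,\partial_{p_z}^k\,\omega=O(D^{-n-j}),\qquad i+j+k\le2 .
\end{equation}

For small $\eps$ the constraint $R^2=1-p_z^2-\eps\omega$ therefore has a unique solution $R(Z,p_z)=1+O(\eps)$, and $\partial_RK>0$. Implicit differentiation gives
\[
R_Z,\ R_{Zp_z}=O(\eps D^{-n-1}),\qquad R_{ZZ}=O(\eps D^{-n-2}),\qquad R_{p_z},\ R_{p_zp_z}=O(1).
\]
The Hamiltonian \eqref{iso} is $\cH=\frac12P^2+V$, where $V=\omega/(2\eps)$ is evaluated on this solution at $p_z=\eps P$. By the chain rule,
\begin{gather}
V_Z=\frac{\omega_Z+O(\eps D^{-n-1})}{2\eps},\qquad
V_{ZZ}=\frac{\omega_{ZZ}+O(\eps D^{-n-2})}{2\eps},\label{VZ}\\
V_P,\ V_{PP},\ V_{ZP}=O(D^{-n}).\label{VP}
\end{gather}

In \eqref{reg} we have $D\ge c(1+|\vt|/\eps)$ for $|\vt|\le\pi/2$. The quantities \eqref{VP} are thus bounded by $C(1+|\vt|/\eps)^{-n}$, whose integral over $\vt$ tends to zero. The quantities \eqref{VZ} are bounded by $C\eps^{-1}(1+|\vt|/\eps)^{-n-1}$. This function has a bounded integral, and its integral over $|\vt|\ge\sqrt\eps$ tends to zero.

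Now follow a solution of $\dif Z/\dif\vt=P+V_P$, $\dif P/\dif\vt=-V_Z$. While it is in \eqref{reg}, these bounds keep $P$ and $Z$ bounded independently of $\eps$. For $|\vt|\ge\sqrt\eps$ the motion is free up to $o(1)$, and $D\geq|u|$ is large. For $|\vt|\le\sqrt\eps$ we have $Z=\zeta+o(1)$, so $D>\delta$. The solution therefore never leaves \eqref{reg}.

On the middle interval use $\dif\vt=\eps\,\dif u/\cos\vt$. Dominated convergence, with majorant $C(1+|u|)^{-n-1}$, gives
\begin{equation}\label{kick}
\int_{-\sqrt\eps}^{\sqrt\eps}V_Z\,\dif\vt\ \to\ -\frac12\int_{-\infty}^\infty\partial_z\mathsf h(u,\zeta)\,\dif u=\gamma(\zeta),\qquad
\int_{-\sqrt\eps}^{\sqrt\eps}V_{ZZ}\,\dif\vt\ \to\ \gamma'(\zeta).
\end{equation}
The first limit proves that $F_L\to F_0$ uniformly.

For the derivatives, consider the variational equations
\[
\frac{\dif\,\delta Z}{\dif\vt}=V_{ZP}\,\delta Z+(1+V_{PP})\,\delta P,\qquad
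\frac{\dif\,\delta P}{\dif\vt}=-V_{ZZ}\,\delta Z-V_{ZP}\,\delta P .
\]
Their coefficients are bounded in $L^1$, so their solutions are bounded by Gronwall's inequality. On the outer intervals they converge to those of free motion. On the middle interval $\delta Z$ changes by $o(1)$, and by \eqref{kick} $\delta P$ changes by $-\gamma'(\zeta)\,\delta Z+o(1)$. Hence $DF_L\to DF_0$ uniformly. \hfill$\square$

\medskip
Theorem \ref{th1} now follows from Lemmas \ref{lem1} and \ref{lem2}, together with (H1) and (H3). On the horseshoe $r\ge\mathrm{const}\cdot L^{1/(n+1)}$, which is why the interior of the geometry plays no part.

\subsection{Special cases}

Suppose that the leading term is spherically symmetric:
\[
h_{tt}=\frac{a}{r^n},\qquad h_{ij}=\frac1{r^n}\Big(b\,\delta_{ij}+b'\,\frac{y_iy_j}{r^2}\Big),\qquad h_{ti}\propto\frac{y_i}{r^{n+1}} .
\]
The term $h_{t\rho}$ is odd in $\rho$ and drops out of \eqref{gam}. Using $n\rho^2r^{-n-2}=r^{-n}-\partial_\rho(\rho r^{-n})$ we find
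\begin{equation}\label{mass}
\gamma(z)=\frac{\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}\;\mathcal M\;\frac{\operatorname{sgn}z}{|z|^n},\qquad \mathcal M=a+b+\frac{b'}n .
\end{equation}
Condition (c) becomes $\mathcal M>0$. For the Schwarzschild metric \eqref{mass} is Einstein's angle $4M/z$.

The family of metrics considered in \cite{ST} is
\begin{equation}\label{fam}
\dif s^2=f^{-2}\,\dif x^a\dif x_a+f^2(\dif r^2+r^2\dif\Omega_{d-1}^2),\qquad f=\Big(1+\frac Q{r^n}\Big)^m,\qquad Q>0.
\end{equation}
Theorem \ref{th1} applies to it for all real $m,n>0$ and all $d\geq3$. This includes the D$p$-branes with $p\le6$ and the intersection of four D3-branes. Further examples are listed in the table, where $1-\mu/r^n$ is the leading form of the blackening factor.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
background & $n$ & $\mathcal M$\\ \hline
family \eqref{fam} & $n$ & $4mQ$\\
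black D$p$-brane, $p\le6$ & $7-p$ & $Q+(n+1)\mu/n$\\
collinear stacks of D$p$-branes, $p\le6$ & $7-p$ & $\sum_iQ_i$\\
NS5-F1 and D5-D1 & $2$ & $Q_1+Q_5$\\
fundamental string and its T-dual pp-wave & $d-2$ & $Q$\\
Kerr-Newman & $1$ & $4M$\\
Myers-Perry \cite{MP}, arbitrary spins & $d-2$ & $(n+1)\mu/n$\\ \hline
\end{tabular}
\end{center}

For NS5-F1 we use the second case of (a). Up to sign, $A=Q_5(y^3\dif y^4-y^4\dif y^3)/r^2$, which obeys (b). In the other examples $A=0$.

Ref.\ \cite{ST} also treats the limit of NS5-F1 in which $H_1=1+Q_1/r^2$ is replaced by $Q_1/r^2$, with $Q_5\ge0$ finite. This background is not asymptotically flat. However, their ansatz allows a winding $\kappa_2$ along the F1 direction. With energy parameter $\kappa_1$, their reduced constraint contains $H_1$ only through $\kappa_1^2H_1+2\kappa_1\kappa_2$. For $\kappa_1\kappa_2>0$ it coincides with our asymptotically flat system, with $E^2=2\kappa_1\kappa_2$ and F1 charge $\kappa_1Q_1/(2\kappa_2)$. Taking $\kappa_1$ large at fixed $\kappa_2/\kappa_1$ and $\nu$ shows that these limits are chaotic too.

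More generally, suppose that the far field is the usual linearised field of a source whose integrated stress tensor $T_{MN}$ has only worldvolume components. Then $h_{MN}$ is a positive multiple of $T_{MN}/r^{d-2}$, up to a term proportional to $\eta_{MN}$. That term, which includes the effect of the dilaton, does not contribute to $\mathsf h$. For such backgrounds (c) is just positivity of the energy density $T_{tt}$.

\subsection{Absence of chaos at low energy}\label{sec:low}

For the family \eqref{fam} with $n>0$ put $H=f^4$. The constraint is equivalent to $p_\rho^2+p_z^2=H\,(1-\rho^2/L^2)$, so $|\rho|\le L$. After a reparametrisation of time the equations of motion give
\begin{equation}\label{vir}
\ddot z=\frac{H'}{2r}\,z\Big(1-\frac{\rho^2}{L^2}\Big),\qquad
\frac12\,(r^2)^{\cdot\cdot}=\Big(H+\frac12rH'\Big)\Big(1-\frac{\rho^2}{L^2}\Big)-H\frac{\rho^2}{L^2}.
\end{equation}
No orbit has constant $z\ne0$. Indeed, this would require $\rho\equiv\pm L$, where $\ddot\rho=\mp H/L\ne0$.

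If $m<0$, then $z^2$ is convex along orbits. All compact invariant sets then lie in the curve $z=p_z=0$, and there is no horseshoe. \emph{In the family \eqref{fam} the pulsating string thus has a horseshoe at some energy if and only if $m>0$.}

Next let $2mn>1$ and $L^n<(2mn-1)Q$. Then $H+\frac12rH'<0$ for $r\le L$, and by \eqref{vir} $r$ has no local minimum there. On a compact invariant set in $r>0$ we would thus have $r>L$, and so $z\ne0$. But then $|z|$ is concave and bounded along each orbit, hence constant, which is impossible. \emph{At these energies there is no compact invariant set at all.}

For the D3-brane, the pulsating string therefore has no horseshoe for $L^4<Q$, and has one for all sufficiently large $L^4/Q$. The Galois-theoretic obstruction of \cite{ST} holds for generic $L$ and does not distinguish these two regimes.

\section{String motion in the 7-brane background}\label{sec:7}

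The rotationally symmetric D7-brane has $B=0$ and
\begin{equation}\label{D7}
\dif s^2=H^{-1/2}\,\dif x^a\dif x_a+H^{1/2}(\dif r^2+r^2\dif\theta^2),\qquad H=Q\ln\frac{r_*}r,\qquad Q>0,\quad 0<r<r_* .
\end{equation}
Here $d=2$, and Theorem \ref{th1} does not apply. We let the string pulsate \emph{along} the brane instead:
\begin{equation}\label{an7}
x^1+ix^2=\rho(\tau)\,e^{i\nu\sigma},\qquad t=t(\tau),\qquad r=r(\tau),\qquad\theta=\theta(\tau),
\end{equation}
with the other coordinates constant. This is the construction of section \ref{sec:red} with $\xi$ a worldvolume rotation, so it is consistent. Put $p_t=-E$ and $p_\theta=J$. The remaining Virasoro constraint, multiplied by $H^{1/2}$, is
\begin{equation}\label{K7}
H\,(p_\rho^2-E^2)+\nu^2\rho^2+p_r^2+\frac{J^2}{r^2}=0 .
\end{equation}
We parametrise small values of $L=E/\nu$, and the angular momentum, by
\begin{equation}\label{par}
L=r_*\,\eps^{-1}e^{-1/\eps^2},\qquad J=\tfrac18\,j\,\eps LE\sqrt Q .
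\end{equation}

\begin{theorem}\label{th2}
For every $j>0$ and all sufficiently small $\eps>0$, the system \eqref{K7} with parameters \eqref{par} has a horseshoe. It therefore has no non-constant real-meromorphic integral, in the sense of (H3).
\end{theorem}

To prove this we set
\[
\rho=\eps^{-1}L\sqrt Q\,R\sin\vt,\qquad p_\rho=ER\cos\vt,\qquad r=\eps LZ,\qquad p_r=E\sqrt Q\,P .
\]
Then $H=Q\eps^{-2}(1-\eps^2\ln Z)$, and the symplectic form is as in section \ref{sec:chaos}. The constraint is linear in $R^2$, and \eqref{iso} gives exactly
\begin{equation}\label{H7}
\cH=\frac{P^2+j^2/(8Z)^2+\sin^2\vt\,\ln Z}{2\,(1-\eps^2\cos^2\vt\,\ln Z)}\,.
\end{equation}
This converges with all derivatives on compact subsets of $Z>0$ as $\eps\to0$. By (H1) it is enough to find a horseshoe at $\eps=0$. There, with $x=4Z$ and time $s=2\vt$, the equation of motion is
\begin{equation}\label{gy}
\ddot x=\frac{j^2}{x^3}-\frac{1-\cos s}{x}\,.
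\end{equation}
It describes a particle in a logarithmic potential of pulsating strength. Define
\begin{equation}\label{en}
\cE=\frac12\dot x^2+\frac{j^2}{2x^2}+\ln x,\qquad\text{so that}\qquad\dot\cE=\cos s\;\frac{\dot x}x .
\end{equation}

At large $\cE$ the particle makes long excursions, separated by brief passages near the origin, much as in the Kepler map for comets \cite{CV}. Let $v$ be a large number. Use $(s\bmod2\pi,\cE)$ as coordinates on the section $\{x=v^4,\ \dot x>0\}$, and let $\mathcal A$ be the annulus $|\cE-\frac12v^2|\le1$ in this section.

In Appendix \ref{app:log} we show that an orbit starting in $\mathcal A$ comes back to $x<v^4$, has a single minimum of $x$ there at a time $s_0$, and then crosses the section again at a point $(s',\cE')=\Psi(s,\cE)$. The functions $s_0$, $s'$ and $\cE'$ are continuous, and as $v\to\infty$
\begin{equation}\label{km}
s_0=s+\sqrt{2\pi}\,e^{\cE}\,(1+o(1)),\qquad s'=s_0+O(v^3),\qquad\cE'=\cE-\pi\sin s_0+o(1),
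\end{equation}
uniformly on $\mathcal A$.

These estimates give no control of derivatives, so we use the topological method of stretching along paths \cite{KY,PZ}. For $i=0,1$ let $\mathcal A_i$ be the part of $\mathcal A$ where $s_0$ lies within $\pi/3$ of $i\pi$ modulo $2\pi$. These are disjoint compact sets. Call a path in $\mathcal A$ \emph{crossing} if it joins the two boundary circles and a continuous lift of $s$ along it stays in an interval of length $v^4$. We claim that, for large $v$ and for either $i$, every crossing path has a subpath in $\mathcal A_i$ whose image under $\Psi$ is crossing.

By \eqref{km}, the values of $s_0$ at the two ends of a crossing path differ by at least $e^{v^2/2}-v^4>4\pi$. There is therefore a subpath along which $s_0$ stays in a translate of $[i\pi-\frac\pi3,\,i\pi+\frac\pi3]$ by a multiple of $2\pi$, and runs from one end of it to the other. At the two ends $\cE'-\cE=\pm\frac{\sqrt3}2\pi+o(1)$, with opposite signs. Since $\frac{\sqrt3}2\pi>2$, the images of the ends lie on opposite sides of $\mathcal A$. Some further subpath is thus mapped to a path in $\mathcal A$ joining its boundary circles. Along this path $s'$ varies by $O(v^3)$, so it is crossing. This proves the claim.

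By induction, every finite word in $0$ and $1$ is the itinerary of an orbit of $\Psi$ through $\mathcal A_0$ and $\mathcal A_1$. By compactness, so is every bi-infinite sequence. Hence $\Psi$ has a compact invariant set with the full two-shift as a factor, and so with entropy at least $\ln2$.

For fixed $v$ the return times are bounded. The corresponding orbits of \eqref{gy} therefore form a compact set on which the flow, and hence the time-$2\pi$ map, has positive entropy. Multiply the Hamiltonian of \eqref{gy} by a cutoff which has compact support in the half-plane $x>0$ and equals one near these orbits. The time-$2\pi$ map then extends by the identity to a smooth diffeomorphism of the sphere. By (H2) it has a horseshoe whose orbits stay where the cutoff equals one. This is a horseshoe of \eqref{gy}, and Theorem \ref{th2} is proved.

\section{Concluding remarks}

We have shown that an attractive long-range field, together with enough symmetry to support a circular string, makes classical string motion chaotic. With the result for the 7-brane, this proves chaos in all the D$p$-brane backgrounds with $0\le p\le7$.

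The proof also explains why an arbitrarily small D3-brane charge destroys the integrability of flat space. The charge can be scaled out of \eqref{rec}. It sets the distance $|z|\sim(QL)^{1/(n+1)}$ at which the chaotic strings collapse, but not their instability. For odd $\gamma$ the alternating orbit $\zeta_i=(-1)^i\zeta_0$ has $\pi\gamma(\zeta_0)=4\zeta_0$, so $q=4n$ in \eqref{DF}. Its multiplier per collapse therefore tends to
\[
\big(\sqrt n+\sqrt{n+1}\,\big)^2
\]
as $Q/L^n\to0$. This is $9+4\sqrt5$ for the D3-brane, and $3+2\sqrt2$ for a Kerr-Newman black hole of any mass, spin and charge.

Several questions remain. We have not located the exact energy at which chaos begins. Without rotational symmetry our truncation is unavailable, and the full two-dimensional equations would have to be studied. Finally, the ansatz \eqref{an7} uses two spatial worldvolume directions. It settles the question for the 7-brane background, but not for the three-dimensional $(t,r,\theta)$ submodel also mentioned in \cite{ST}.

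\appendix

\section{Horseshoes and integrals of motion}\label{app:int}

Let $\hat\Lambda$ be the union of the horseshoe orbits in the three-dimensional manifold $K=0$. In an irreducible shift of finite type with positive entropy, any sequence can be altered in the arbitrarily remote past alone, or in the arbitrarily remote future alone. Each point of $\hat\Lambda$ is therefore a limit of other points of $\hat\Lambda$ along its stable curve, along its unstable curve and along its orbit. These three directions are independent.

It follows that a smooth function which vanishes on a relatively open part of $\hat\Lambda$ has zero gradient there. By induction all its derivatives vanish there. If the function is analytic, it vanishes on a neighbourhood.

Now let $\Phi$ be a real-meromorphic integral, that is, a flow-invariant function which is locally a quotient of real-analytic functions. A local denominator cannot vanish on a relatively open part of $\hat\Lambda$. So $\Phi$ is analytic on some open set $\mathcal O$ that meets $\hat\Lambda$. Since $\hat\Lambda$ contains a dense orbit, $\Phi$ is constant on $\hat\Lambda\cap\mathcal O$. It is then constant on an open set, and hence on its connected domain. This proves (H3).

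\section{Motion in a pulsating logarithmic potential}\label{app:log}

Here we derive \eqref{km}. The parameter $j>0$ is fixed and $v\to\infty$.

\medskip\noindent\emph{The excursion.} Start in $\mathcal A$, and put
\[
u=\dot x-\frac{\sin s}x,\qquad\cE_*=\frac12u^2+\ln x .
\]
As long as $x\ge v^4$ and $|\cE_*-\frac12v^2|\le3$, we have $|u|\le v$ and $\cE_*=\cE+O(v^{-3})$. In this range \eqref{gy} gives
\begin{align*}
\dot u&=-\frac1x+\frac{j^2}{x^3}+\frac{\dot x\sin s}{x^2}=-\frac{1+O(v^{-3})}x,\\
\dot\cE_*&=u\Big(\frac{j^2}{x^3}+\frac{\dot x\sin s}{x^2}\Big)+\frac{\sin s}{x^2}=O\Big(\frac{v^2}{x^2}\Big).
\end{align*}
Thus $u$ decreases and $\dif\cE_*/\dif u=O(v^{-2})$. The total change of $\cE_*$ is $O(1/v)$, so the assumed bound on $\cE_*$ is never violated.

Since $x=\exp(\cE_*-u^2/2)$ is bounded, $u$ decreases at a rate bounded away from zero. The orbit must therefore return to $x=v^4$. On this line $|u|=v(1+o(1))$, so the return is transversal. The excursion changes $\cE$ by $o(1)$ and takes the time
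\begin{equation}\label{T}
(1+o(1))\int e^{\cE_*-u^2/2}\,\dif u=\sqrt{2\pi}\,e^{\cE}\,(1+o(1)).
\end{equation}

\medskip\noindent\emph{The passage.} Now start at $x=v^4$ with $\dot x<0$ and $|\cE-\frac12v^2|\le2$. As long as $x\le v^4$ and $|\cE-\frac12v^2|\le v$, the definition \eqref{en} gives $x\ge c/v$. Hence $\ln x=O(\ln v)$, and
\begin{equation}\label{cv}
(x^2)^{\cdot\cdot}=4(\cE-\ln x)-2(1-\cos s)=2v^2\,(1+O(1/v)).
\end{equation}
In particular $\dot x$ changes sign at most once. By \eqref{en} the change of $\cE$ is at most the total variation of $\ln x$, which is $O(\ln v)$. So the assumed bound on $\cE$ is never violated.

By \eqref{cv}, $x$ has a single non-degenerate minimum, at a time $s_0$, and then returns transversally to $v^4$. At the minimum $x^2=j^2v^{-2}(1+O(1/v))$. Put $\hat s=s-s_0$ and $\beta=j/v^2$. Integrating \eqref{cv} gives
\[
x\dot x=v^2\hat s\,(1+O(1/v)),\qquad x^2=v^2(\hat s^2+\beta^2)\,(1+O(1/v)).
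\]
The passage therefore occupies $-S_-\le\hat s\le S_+$, with $S_\pm=v^3(1+O(1/v))$, and
\[
\Delta\cE=\int_{-S_-}^{S_+}\frac{\hat s\,\cos(s_0+\hat s)}{\hat s^2+\beta^2}\,\dif\hat s+O\Big(\frac{\ln v}v\Big).
\]
The part proportional to $\cos s_0$ has an odd integrand, so it is bounded by $|\ln(S_+/S_-)|=O(1/v)$. For the other part we use
\[
\int_{-\infty}^\infty\frac{\hat s\,\sin\hat s}{\hat s^2+\beta^2}\,\dif\hat s=\pi e^{-\beta},
\]
the omitted tails being $O(v^{-3})$. Hence $\Delta\cE=-\pi\sin s_0+o(1)$.

Together with \eqref{T} this gives \eqref{km}. Continuity of $s_0$, $s'$ and $\cE'$ follows from the transversality of the crossings and the non-degeneracy of the minimum.

\end{document}
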